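\documentclass[a4paper]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algothm}[theorem]{Algorithm}
\newtheorem{mainalg}{Algorithm}
\renewcommand{\themainalg}{\Alph{mainalg}}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\{\,{#1}\mid{#2}\,\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hl}{\mathfrak{h}}
\newcommand{\normalsub}{\trianglelefteq}
\newcommand{\bvarphi}{\bar{\varphi}}
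\newcommand{\bpsi}{\bar{\psi}}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\title[Twisted conjugacy classes by induction on the Hirsch length]{Computing twisted conjugacy classes of polycyclic-by-finite groups by induction on the Hirsch length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tertooy's theorem that the Reidemeister number of two homomorphisms between polycyclic-by-finite groups is computable, together with representatives of the twisted conjugacy classes when there are finitely many. The proof is a single induction on the Hirsch length, and rests on an elementary lemma about affine actions on \(\ZZ^d\).
\end{abstract}

\maketitle

\section{Introduction}

Two group homomorphisms \(\varphi,\psi \colon H \to G\) determine a right action of \(H\) on the set \(G\), namely
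\[ g \cdot h := (h\varphi)^{-1}g(h\psi). \]
The orbit \([g]_{\varphi,\psi}\) of \(g\) is its \emph{\((\varphi,\psi)\)-twisted conjugacy class}, and the number of orbits, finite or not, is the \emph{Reidemeister number} \(R(\varphi,\psi)\). For a normal subgroup \(N\) of \(G\), we write \(\R_N[\varphi,\psi]\) for the set of classes that meet \(N\), and \(R_N(\varphi,\psi)\) for their number. These notions come from topology, where they are used to count coincidence points of pairs of maps; see \cite{gonc05}.

Algorithms for twisted conjugacy in polycyclic groups go back at least to Roman'kov, who showed how to test whether two elements lie in the same class \cite{roma10,roma21}. Counting the classes is a different matter, since one has to recognise both that there are infinitely many and that a finite list is complete. Dekimpe and Tertooy did this for two endomorphisms of a polycyclic-by-finite group \cite{dt21}. More recent work gives a formula for the Reidemeister number of a single endomorphism \cite{tert26c}, and a condition on Hirsch lengths that is necessary for \(R(\varphi,\psi)\) to be finite, but is not sufficient in general \cite{tert26b}.

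This paper is concerned with the following problem, which for \(N = G\) asks for the Reidemeister number and for representatives of all classes.

\begin{problem}
\label{prob:main}
Given homomorphisms \(\varphi,\psi \colon H \to G\) and a normal subgroup \(N \normalsub G\), determine \(r := R_N(\varphi,\psi)\). If \(r < \infty\), also find \(n_1, \ldots, n_r \in N\) with
\[ N \subseteq [n_1]_{\varphi,\psi} \sqcup \dots \sqcup [n_r]_{\varphi,\psi}. \]
\end{problem}

We give a new proof of the main result of \cite{tert26a}.

\begin{mainalg}[Tertooy]
\label{alg:main}
There is an algorithm that solves Problem~\ref{prob:main} whenever \(G\) and \(H\) are polycyclic-by-finite.
\end{mainalg}

The proof in \cite{tert26a}, which is the only earlier one we know of, follows the structure of \(G\) as a nilpotent-by-abelian-by-finite group. It treats in turn central subgroups, nilpotent groups, nilpotent-by-finite groups, certain metabelian groups, abelian subgroups that commute with \(G'\), and nilpotent-by-abelian groups. On the way it uses the separability of twisted conjugacy classes, a solution of the twisted conjugacy problem, an algorithm for the Fitting subgroup, and a result of Robinson on surjective derivations \cite{robi02}.

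Our argument calls on none of these. We reduce to \(N \cong \ZZ^d\), where the action is affine, and examine a single abelian normal subgroup \(B\) of the resulting group of affine maps. The linear parts of \(B\) determine a sublattice \(W\). If \(W = 0\), then \(B\) consists of translations, which we factor out. If \(W\) has full rank, then there is a rational fixed point, which forces infinitely many orbits. Otherwise, \(W\) splits the problem into smaller ones. The two reductions in Section~\ref{sec:setup} are taken from \cite{tert26a} and are proved again here; the new part is this three-way division, which replaces all the special cases above.

The paper is organised as follows. Section~\ref{sec:prelims} lists the standard facts that we assume, and Section~\ref{sec:setup} contains the two reductions. We treat free abelian subgroups in Section~\ref{sec:abelian} and complete the proof in Section~\ref{sec:general}. Section~\ref{sec:summary} restates the algorithm as pseudocode.

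\section{Preliminaries}
\label{sec:prelims}

As in \cite{tert26a}, maps are written on the right and composed from left to right. We put \(x^g := g^{-1}xg\) and write \(\iota_g\) for the map \(x \mapsto x^g\). The Hirsch length of \(G\) is denoted by \(\hl(G)\). The following facts can be found in \cite[Ch.~1]{sega83}.

\begin{proposition}
\label{prop:structure}
Let \(G\) be polycyclic-by-finite.
\begin{enumerate}[label=(\roman*)]
\item Subgroups and quotients of \(G\) are polycyclic-by-finite, and \(G\) satisfies the ascending chain condition on subgroups.
\item \(G\) has a poly-\(\ZZ\) normal subgroup of finite index. Such a subgroup is soluble and torsion-free.
\item If \(N \normalsub G\), then \(\hl(G) = \hl(N) + \hl(G/N)\). Moreover, \(\hl(\ZZ^d) = d\).
\end{enumerate}
\end{proposition}

Groups are specified by finite presentations, subgroups by finite generating sets, and homomorphisms by the images of generators. We use four basic algorithms of Baumslag, Cannonito, Robinson and Segal \cite{bcr91}.

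\begin{theorem}
\label{thm:basic}
There are algorithms that, for a polycyclic-by-finite group \(G\) and subgroups \(K, L \leq G\),
\begin{enumerate}[label=(\roman*)]
\item decide whether a given element of \(G\) belongs to \(K\),
\item find a finite presentation of \(K\) on the given generators,
\item find generators of a poly-\(\ZZ\) normal subgroup of finite index in \(G\),
\item find generators of \(K \cap L\).
\end{enumerate}
\end{theorem}

Some routine consequences will be used without comment. An element of \(K\) can be written as a word in the generators of \(K\), by enumerating such words. A finite subgroup can be listed. A presentation of a free abelian subgroup yields a basis, by the Smith normal form. The normal closure of a finite set is found by adjoining conjugates under the generators and their inverses until the generated subgroup stops growing. In particular, we can compute the derived series of a soluble subgroup.

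For \(\varphi,\psi \colon H \to G\) and \(N \normalsub G\), we can also compute the \emph{coincidence group}
\[ \Coin_N(\varphi,\psi) := \set{h \in H}{(h\varphi)N = (h\psi)N}. \]
Indeed, the graphs of the two induced homomorphisms \(H \to G/N\) are subgroups of the polycyclic-by-finite group \(H \times G/N\), and \(\Coin_N(\varphi,\psi)\) is the projection to \(H\) of their intersection.

\section{Setup and tools}
\label{sec:setup}

We first name the input of the algorithm.

\begin{definition}
A \emph{quintuple} \((G,H,\varphi,\psi,N)\) consists of polycyclic-by-finite groups \(G\) and \(H\), homomorphisms \(\varphi,\psi \colon H \to G\), and a normal subgroup \(N\) of \(G\). Its \emph{length} is \(\hl(N)\). It is \emph{reduced} if \(H = \Coin_N(\varphi,\psi)\) and \(G = N(H\varphi)\).
\end{definition}

To \emph{solve} a quintuple is to solve Problem~\ref{prob:main} for it. Representatives of \(\R_N[\varphi,\psi]\) are always taken in \(N\). For a reduced quintuple, \(N\) is invariant under the action of \(H\), and the classes in \(\R_N[\varphi,\psi]\) are the orbits of \(H\) on \(N\).

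The next two lemmas are versions of reductions in \cite[Secs.~3 and~6]{tert26a}.

\begin{lemma}
\label{lem:reduce}
From a quintuple \((G,H,\varphi,\psi,N)\) one can compute a reduced quintuple with the same group \(N\), whose classes induce the same partition of \(N\).
\end{lemma}
\begin{proof}
Let \(C := \Coin_N(\varphi,\psi)\). For \(n \in N\) and \(h \in H\), we have \(n \cdot h \in N\) if and only if \(h \in C\). Hence replacing \(H\) by \(C\) does not affect the partition of \(N\). The subgroup \(N(C\varphi)\) contains both \(C\varphi\) and \(C\psi\), so it can replace \(G\).
\end{proof}

\begin{lemma}
\label{lem:split}
Let \((G,H,\varphi,\psi,N)\) be a quintuple, let \(M \normalsub G\) with \(M \leq N\), and let \(\bvarphi,\bpsi \colon H \to G/M\) be the induced homomorphisms. Choose \(n_i \in N\) such that the cosets \(n_iM\) form a set of representatives of \(\R_{N/M}[\bvarphi,\bpsi]\), and for each \(i\) choose a set of representatives \(m_{ij}\) of \(\R_M[\varphi\iota_{n_i},\psi]\). Then the products \(n_im_{ij}\) form a set of representatives of \(\R_N[\varphi,\psi]\).
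\end{lemma}
\begin{proof}
The projection \(G \to G/M\) maps each \((\varphi,\psi)\)-class onto a \((\bvarphi,\bpsi)\)-class. So a \((\varphi,\psi)\)-class that meets \(N\) meets exactly one of the cosets \(n_iM \subseteq N\). The identity
\[ (h\varphi)^{-1}(n_ig)(h\psi) = n_i\,(h\varphi\iota_{n_i})^{-1}g(h\psi) \]
shows that left multiplication by \(n_i\) is a bijection from the \((\varphi\iota_{n_i},\psi)\)-classes that meet \(M\) to the \((\varphi,\psi)\)-classes that meet \(n_iM\).
\end{proof}

Thus we can solve \((G,H,\varphi,\psi,N)\) by first solving \((G/M,H,\bvarphi,\bpsi,N/M)\) and then, if that has finitely many classes, solving each \((G,H,\varphi\iota_{n_i},\psi,M)\). The number \(R_N(\varphi,\psi)\) is infinite exactly when one of these answers is infinite. We call this procedure \emph{splitting along \(M\)}.

\section{Free abelian subgroups}
\label{sec:abelian}

The aim of this section is the following inductive step.

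\begin{algothm}
\label{alg:abelian}
There is an algorithm that reduces solving a quintuple \((G,H,\varphi,\psi,A)\) with \(A \cong \ZZ^d\), \(d \geq 1\), to solving finitely many quintuples of length less than \(d\).
\end{algothm}

We use additive notation for \(\ZZ^d\). An \emph{affine automorphism} of \(\ZZ^d\) is a map
\[ \gamma \colon x \mapsto x\lambda_\gamma + t_\gamma, \qquad \lambda_\gamma \in \GL_d(\ZZ), \quad t_\gamma \in \ZZ^d. \]
The same formula extends \(\gamma\) to \(\QQ^d\), and \(\gamma \mapsto \lambda_\gamma\) is a homomorphism. The lemma below takes the place of the result from \cite{robi02} that is used in \cite[Sec.~5]{tert26a}.

\begin{lemma}
\label{lem:infinite}
Let \(\Gamma\) be a group of affine automorphisms of \(\ZZ^d\), \(d \geq 1\), and let \(B\) be an abelian normal subgroup of \(\Gamma\). If the vectors \(x(\lambda_b - 1)\), with \(x \in \ZZ^d\) and \(b \in B\), span \(\QQ^d\), then \(\Gamma\) has infinitely many orbits on \(\ZZ^d\).
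\end{lemma}
\begin{proof}
We first show that \(\Gamma\) fixes a point of \(V := \QQ^d\). Through the linear parts \(\lambda_b\), the space \(V\) is a finitely generated module over the commutative group ring \(\QQ B\). The hypothesis says that \(VI = V\), where \(I\) is the augmentation ideal. By Nakayama's lemma, in the form \cite[Cor.~2.5]{am69}, some element of \(1 + I\) annihilates \(V\). That is, there are \(c_b \in \QQ\), almost all zero, such that
\[ \sum_{b \in B} c_b = 1, \qquad \sum_{b \in B} c_b\lambda_b = 0. \]
By the second equation, the map
\[ f \colon V \to V \colon x \mapsto \sum_{b \in B} c_b\,(xb) \]
is constant, say with value \(v\). Affine maps preserve linear combinations whose coefficients sum to \(1\), and \(B\) is abelian, so \(f\) commutes with every \(b \in B\). Hence \(vb = vfb = vbf = v\). Conversely, a point \(x\) fixed by \(B\) satisfies \(x = xf = v\). So \(v\) is the only fixed point of \(B\), and since \(B\) is normal, \(v\) is fixed by \(\Gamma\).

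Now choose an integer \(m \geq 1\) with \(mv \in \ZZ^d\). For \(x \in \ZZ^d\), let \(D(x) \geq 0\) be the greatest common divisor of the coordinates of \(m(x-v)\). For every \(\gamma \in \Gamma\) we have \(x\gamma - v = (x-v)\lambda_\gamma\) with \(\lambda_\gamma \in \GL_d(\ZZ)\), so \(D\) is constant on orbits. Take any \(a \in \ZZ^d\) other than \(v\), so that \(D(a) \neq 0\). The points \(a + km(a-v)\), for \(k = 0,1,2,\ldots\), lie in \(\ZZ^d\), and \(D\) takes the distinct values \((1+km)D(a)\) on them. They therefore lie in distinct orbits.
\end{proof}

\begin{remark}
The first half of this proof is a form of a classical vanishing result for first cohomology, compare \cite{robi76}; commutativity is used as in the argument known as Sah's lemma. Recursion along invariant sublattices, which we use next, is also familiar from the orbit-stabiliser algorithm of Eick and Ostheimer \cite{eo03}.
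\end{remark}

\begin{proof}[Proof of Algorithm~\ref{alg:abelian}]
By Lemma~\ref{lem:reduce} we may assume that the quintuple is reduced. Identify \(A\) with \(\ZZ^d\). For \(a \in A\) and \(h \in H\) we have, in \(G\),
\[ a \cdot h = a^{h\varphi}\,(h\varphi)^{-1}(h\psi), \qquad \text{where } (h\varphi)^{-1}(h\psi) \in A. \]
So \(h\) acts on \(A\) as a computable affine automorphism, whose linear part is conjugation by \(h\varphi\). Let \(\Gamma\) be the group of these automorphisms; its orbits are the classes we want. Since \(G = A(H\varphi)\), a subgroup of \(A\) that is invariant under every \(\lambda_\gamma\), \(\gamma \in \Gamma\), is normal in \(G\).

Compute a poly-\(\ZZ\) normal subgroup \(P\) of finite index in \(H\), and its derived series. Whether a term of this series acts trivially on \(A\) can be read off from the affine maps of its generators. If \(P\) itself acts trivially, then all orbits are finite, and so \(R_A(\varphi,\psi) = \infty\). Otherwise, let \(B\) be the image in \(\Gamma\) of the last term that acts non-trivially. Then \(B\) is a non-trivial abelian normal subgroup of \(\Gamma\), with known generators \(b_1, \ldots, b_s\). Set
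\[ W := \sum_{b \in B} A(\lambda_b - 1) = \sum_{j=1}^{s} A(\lambda_{b_j} - 1). \]
The two sums agree because \(\lambda\mu - 1 = \lambda(\mu-1) + (\lambda-1)\) and \(\lambda^{-1} - 1 = -\lambda^{-1}(\lambda-1)\). The second lets us compute \(W\) and its rank. The first shows that \(W \normalsub G\), since \((\lambda_b - 1)\lambda_\gamma = \lambda_\gamma(\lambda_{b^\gamma} - 1)\) for \(\gamma \in \Gamma\). There are three cases.

\smallskip
\noindent\emph{Case 1: \(\rank W = d\).} Then \(R_A(\varphi,\psi) = \infty\) by Lemma~\ref{lem:infinite}.

\smallskip
\noindent\emph{Case 2: \(0 < \rank W < d\).} We split along \(W\). Both \(A/W\) and \(W\) have Hirsch length less than \(d\).

\smallskip
\noindent\emph{Case 3: \(W = 0\).} Now \(B\) consists of translations, so
\[ T := \set{t_b}{b \in B} = \langle t_{b_1}, \ldots, t_{b_s} \rangle \]
is a non-zero subgroup of \(A\). It is normal in \(G\), since \(t_b\lambda_\gamma = t_{b^\gamma}\). Every coset of \(T\) in \(A\) is an orbit of \(B\), so the orbits of \(H\) on \(A\) are exactly the preimages of its orbits on \(A/T\). It therefore suffices to solve the induced quintuple \((G/T,H,\bvarphi,\bpsi,A/T)\), which has length less than \(d\), and to lift the representatives if there are finitely many.
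\end{proof}

\section{General case}
\label{sec:general}

It remains to find a free abelian subgroup along which to split.

\begin{proof}[Proof of Algorithm~\ref{alg:main}]
We describe a recursive procedure for solving a quintuple \((G,H,\varphi,\psi,N)\). Compute a poly-\(\ZZ\) normal subgroup \(Q\) of finite index in \(G\), and then \(N \cap Q\).

If \(N \cap Q = 1\), then \(N\) is finite. We make the quintuple reduced using Lemma~\ref{lem:reduce}, list \(N\), and find the orbits of the permutations of \(N\) induced by the generators of \(H\).

If \(N \cap Q \neq 1\), let \(A\) be the last non-trivial term of the derived series of \(N \cap Q\). It is abelian, torsion-free and normal in \(G\), so \(A \cong \ZZ^d\) with \(1 \leq d \leq \hl(N)\). We split along \(A\). The quintuple with normal subgroup \(N/A\) has length \(\hl(N) - d\), and we solve it recursively. To those with normal subgroup \(A\) we apply Algorithm~\ref{alg:abelian}, and we solve recursively the quintuples of length less than \(d\) that it produces.

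The procedure makes finitely many recursive calls, each on a quintuple of length less than \(\hl(N)\). By induction on \(\hl(N)\), it terminates with the correct answer.
\end{proof}

\section{Summary of the algorithm}
\label{sec:summary}

The two functions below make up the whole of Algorithm~\ref{alg:main}. Each returns either a finite set of representatives or \(\infty\), and as soon as any call returns \(\infty\), so does the function that made it. Bars denote the induced homomorphisms to the quotient in question. We make no claim about the running time.

\medskip
\begin{algorithmic}[1]
\Function{Reps}{$G,H,\varphi,\psi,N$}
  \State \(Q \gets\) a poly-\(\ZZ\) normal subgroup of finite index in \(G\)
  \If{\(N \cap Q = 1\)}
    \State \Return representatives of the orbits of \(\Coin_N(\varphi,\psi)\) on \(N\)
  \EndIf
  \State \(A \gets\) the last non-trivial term of the derived series of \(N \cap Q\)
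  \State \(X \gets\) lifts of \(\textsc{Reps}(G/A,H,\bvarphi,\bpsi,N/A)\)
  \State \Return \(\set{na}{n \in X,\ a \in \textsc{RepsAb}(G,H,\varphi\iota_n,\psi,A)}\)
\EndFunction
\end{algorithmic}

\medskip
\begin{algorithmic}[1]
\Function{RepsAb}{$G,H,\varphi,\psi,A$}
  \State \(H \gets \Coin_A(\varphi,\psi)\), then \(G \gets A(H\varphi)\) \Comment{Lemma~\ref{lem:reduce}}
  \State \(P \gets\) a poly-\(\ZZ\) normal subgroup of finite index in \(H\)
  \State \textbf{if} \(P\) acts trivially on \(A\) \textbf{then return} \(\infty\)
  \State \(B \gets\) the last non-trivial term of the derived series of the image of \(P\) in \(\Gamma\)
  \State \(W \gets \sum_{b \in B} A(\lambda_b - 1)\)
  \State \textbf{if} \(\rank W = \rank A\) \textbf{then return} \(\infty\) \Comment{Case 1}
  \If{\(W \neq 0\)} \Comment{Case 2}
    \State \(X \gets\) lifts of \(\textsc{Reps}(G/W,H,\bvarphi,\bpsi,A/W)\)
    \State \Return \(\set{aw}{a \in X,\ w \in \textsc{Reps}(G,H,\varphi\iota_a,\psi,W)}\)
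  \EndIf
  \State \(T \gets \set{t_b}{b \in B}\) \Comment{Case 3}
  \State \Return lifts of \(\textsc{Reps}(G/T,H,\bvarphi,\bpsi,A/T)\)
\EndFunction
\end{algorithmic}
\medskip

As shown in \cite[Secs.~9 and~10]{tert26a}, double cosets and orbits of affine actions in polycyclic-by-finite groups are twisted conjugacy classes for suitable pairs of homomorphisms. The same two functions therefore count these as well, and find representatives when their number is finite.

\begin{thebibliography}{99}

\bibitem{am69}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{bcr91}
G.~Baumslag, F.~B. Cannonito, D.~J.~S. Robinson and D.~Segal, \emph{The algorithmic theory of polycyclic-by-finite groups}, J. Algebra \textbf{142} (1991), 118--149.

\bibitem{dt21}
K.~Dekimpe and S.~Tertooy, \emph{Algorithms for twisted conjugacy classes of polycyclic-by-finite groups}, Topology Appl. \textbf{293} (2021), no.~107565.

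\bibitem{eo03}
B.~Eick and G.~Ostheimer, \emph{On the orbit-stabilizer problem for integral matrix actions of polycyclic groups}, Math. Comp. \textbf{72} (2003), 1511--1529.

\bibitem{gonc05}
D.~L. Gon\c{c}alves, \emph{Coincidence theory}, in: Handbook of topological fixed point theory, Springer, 2005, 3--42.

\bibitem{robi76}
D.~J.~S. Robinson, \emph{The vanishing of certain homology and cohomology groups}, J. Pure Appl. Algebra \textbf{7} (1976), 145--167.

\bibitem{robi02}
D.~J.~S. Robinson, \emph{Derivations and the permutability of subgroups in polycyclic-by-finite groups}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3461--3464.

\bibitem{roma10}
V.~Roman'kov, \emph{The twisted conjugacy problem for endomorphisms of polycyclic groups}, J. Group Theory \textbf{13} (2010), 355--364.

\bibitem{roma21}
V.~Roman'kov, \emph{Algorithmic theory of solvable groups}, Prikl. Diskretn. Mat. \textbf{52} (2021), 16--64.

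\bibitem{sega83}
D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

\bibitem{tert26a}
S.~Tertooy, \emph{Algorithms for twisted conjugacy classes of polycyclic-by-finite groups II}, J. Algebra (2026), \url{https://doi.org/q5jb}.

\bibitem{tert26b}
S.~Tertooy, \emph{A Hirsch length inequality}, preprint (2026), arXiv:2608.16850.

\bibitem{tert26c}
S.~Tertooy, \emph{Taming Reidemeister zeta functions on virtually polycyclic groups}, preprint (2026), arXiv:2609.24935.

\end{thebibliography}

\end{document}
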